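# A short proof of the Barbour–Gnedin limit theorems for regenerative compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour and Gnedin proved Gaussian approximations, uniform in time, for the number of occupied gaps of a subordinator whose Lévy tail is slowly varying. Their theorem has three regimes, each with its own long argument. We derive all three, under weaker hypotheses, from one exact identity: the centred compensator is a 1-Lipschitz function of the centred first-passage process. A further short argument shows that the total number of occupied gaps is asymptotically normal under slow variation and finite variance alone.

## 1. Results

Let $S$ be a subordinator with $S_0=0$, no drift, no killing and Lévy measure $\nu$. Assume $\mathbb ES_1=1$ and $\operatorname{Var}S_1=\sigma^2<\infty$. Let $\Pi_n$ be an independent Poisson process of intensity $ne^{-x}\,dx$ on $(0,\infty)$, and put
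$$K_n(T)=\#\{t\le T:\ \Pi_n\cap(S_{t-},S_t)\ne\emptyset\},\qquad 0\le T\le\infty .$$
Define
$$\Phi(y)=\int_0^\infty\big(1-e^{-y(1-e^{-x})}\big)\,\nu(dx),\qquad L(y)=\frac{\Phi(y)}{y\Phi'(y)},$$
$$\Psi(n)=\int_0^\infty\Phi(ne^{-t})\,dt,\qquad \Psi_2(n)=\int_0^\infty\Phi(ne^{-t})^2\,dt .$$
The function $\Phi$ is smooth, strictly increasing and concave, and $\Phi(y)\le y$. Our standing assumption is:

**(A1)** $\Phi$ is unbounded and slowly varying at infinity.

By Karamata's Tauberian theorem [2, §1.7], this is equivalent to the same condition on $y\mapsto\nu[1/y,\infty)$.

Write $\|\cdot\|$ for the supremum norm on $[0,\infty)$. For càdlàg processes with finite limits at infinity, $X_n\approx Y_n$ means that the bounded Wasserstein distance between their laws tends to zero:
$$\sup_F|\mathbb EF(X_n)-\mathbb EF(Y_n)|\to0 .$$
Here $F$ ranges over measurable functionals with $|F|\le1$ that are 1-Lipschitz for $\|\cdot\|$. The relation $\approx$ is transitive, and it holds whenever $\|X_n-Y_n\|\to0$ in probability under some coupling. When $Y_n$ is a fixed continuous process, it is weak convergence in the uniform norm. Limits are taken along an arbitrary sequence $n\to\infty$.

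Given a time scale $m=m(n)$, put
$$X_n(u)=\frac{1}{\Phi(n)\sqrt m}\Big(K_n(mu)-\int_0^{(mu)\wedge\log n}\Phi(ne^{-t})\,dt\Big),\qquad u\ge0,$$
$$g_n(v)=\frac{\Phi(ne^{-mv})}{\Phi(n)},\qquad h_n(v)=-g_n'(v)=\frac{m\,g_n(v)}{L(ne^{-mv})},\qquad v\in\mathbb R .$$
Let $W$ be a standard Brownian motion.

**Theorem 1.** *Assume (A1).*

**(a) Moderate growth.** *If $L(y)\asymp\log y$ and $m=\log n$, then*
$$X_n\approx\Big(\sigma\int_0^{u\wedge1}W(v)h_n(v)\,dv\Big)_{u\ge0}.$$
*If moreover $L(y)\sim\gamma\log y$ with $0<\gamma<\infty$, then $h_n(v)$ may be replaced by $\gamma^{-1}(1-v)^{1/\gamma-1}$.*

**(b) Fast growth.** *If $yL'(y)\to0$ and $m=L(n)$, then*
$$X_n\approx\Big(\sigma\int_0^uW(v)e^{-v}\,dv\Big)_{u\ge0}.$$

**(c) Slow growth.** *If $L(y)/\log y\to\infty$ and $m=\log n$, then $X_n\approx Y_n$, where, with $U$ standard normal,*
$$Y_n(u)=\sigma U-\frac1{\Phi(n)\sqrt m}\int_{(m-mu)_+}^{(m-mu+\sigma U\sqrt m)_+}\Phi(e^x)\,dx .$$

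This contains the main result of Barbour and Gnedin [1, Theorems 6.1–6.4], with the same centring, scaling, metric and approximating processes. They write (c) in the variable $t=mu$, which does not change the norm. In all three cases they also assume

**(A2)** $|yL'(y)|<kL(y)/\log y$ for some $k$ and all large $y$.

Parts (a) and (c) do not need (A2). In the fast case, [1] assumes (A2) and $L(y)=o(\log y)$, which together imply our hypothesis $yL'(y)\to0$.

For the total count we need no condition on $L$ at all.

**Theorem 2.** *Under (A1),*
$$\frac{K_n(\infty)-\Psi(n)}{\sigma\sqrt{\Psi_2(n)}}\ \xrightarrow{d}\ N(0,1).$$

### Previous work

Gnedin, Pitman and Yor [4] proved asymptotic normality of the total count for gamma-like subordinators.

Barbour and Gnedin [1] proved the functional theorem by Taylor-expanding the compensator of $K_n$ in $S_t-t$. They control the remainder using (A2), truncations and several families of good events. Moderate and fast growth need separate estimates, and slow growth needs a time reversal with reversed martingales. This occupies Sections 3–6 of [1]. I know of no other proof of the functional theorem.

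The simplest earlier treatment that I know of the total count is by Gnedin and Iksanov [3]; see [6, §1] for a recent list of the available proofs. They write the terminal value of the compensator as an integral of first-passage times. They assume that $\Phi(e^t)$ is regularly varying of positive index, or slowly varying, or in de Haan's class $\Gamma$, and treat these cases separately. They note that some slowly varying $\Phi$ are left out. They do not prove the functional theorem, but they also cover infinite variance, which we do not consider.

### What is new

We take the compensator from [1]. From [3] we take the use of passage times, and the idea of treating $g_n$ as the tail of a probability measure with bounded mean.

The new step is to retain the time parameter in the exact identity (3) below. Time enters only through the 1-Lipschitz maps $x\mapsto x\wedge u$, so uniformity in time is automatic and $\Phi$ is never expanded. One approximation, Proposition 5, then serves all three regimes. The proof of Theorem 1 uses no renewal theorem, time reversal, weighted invariance principle or second-order regular variation. To my knowledge, the weakened hypotheses in Theorem 1 and the generality of Theorem 2 are also new.

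No result of [1] or [3] is assumed. Besides Doob's inequality and Scheffé's lemma, the proof of Theorem 1 uses two textbook facts.

* **Donsker's theorem with Skorokhod's representation** [7]. Let $B$ be a centred Lévy process with $\operatorname{Var}B_1=\sigma^2$. Along any sequence $m\to\infty$, there are copies of the processes $(B_{mv}/\sqrt m)_{v\ge0}$ that converge to $\sigma W$ locally uniformly, almost surely.
* **The isometry for Poisson integrals** [5, §II.3]. Let $F$ be predictable, and let $\lambda$ be the intensity of a Poisson random measure. If $\mathbb E\int F^2d\lambda<\infty$, the compensated integral of $F$ is a martingale with terminal second moment $\mathbb E\int F^2d\lambda$.

## 2. Two standard lemmas

Put
$$B_t=t-S_t,\qquad \tau(x)=\inf\{t:S_t\ge x\},\qquad V_m(v)=\frac{\tau(mv)-mv}{\sqrt m}.$$
Note that $S_t<x$ if and only if $t<\tau(x)$. Part (ii) of the next lemma is the classical inversion argument (compare Vervaat [9]).

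**Lemma 3.** (i) *For all $x\ge0$, $\ \mathbb E|\tau(x)-x|\le2\sigma\sqrt x+4\sigma^2$.*

(ii) *Along any sequence $m\to\infty$, there are copies of $V_m$ that converge to $\sigma W$ locally uniformly, almost surely.*

*Proof.* Since $S_{\tau(x)-}\le x\le S_{\tau(x)}$, where $S_{0-}=0$, we have
$$B_{\tau(x)}\le\tau(x)-x\le B_{\tau(x)-}. \tag{1}$$

(i) First, $\mathbb E\tau(x)=\int_0^\infty\mathbb P(S_t<x)\,dt\le e^x\int_0^\infty(\mathbb Ee^{-S_1})^t\,dt<\infty$. Let $d$ be the $L^2$ norm of $\tau(x)-x$. By (1) and Doob's inequality,
$$d^2\le\mathbb E\sup_{t\le\tau(x)}B_t^2\le4\sigma^2\,\mathbb E\tau(x)\le4\sigma^2(x+d).$$
Hence $d$ is finite and $d\le2\sigma\sqrt x+4\sigma^2$.

(ii) Take copies $B^m$ of $B_{m\,\cdot}/\sqrt m$ as in Donsker's theorem, and construct $V_m$ from $B^m$. With $\theta_m(v)=\tau(mv)/m=v+V_m(v)/\sqrt m$, inequality (1) reads
$$B^m(\theta_m(v))\le V_m(v)\le B^m(\theta_m(v)-).$$
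Fix $R$. Since $S_{m(R+1)}/m\to R+1$, eventually $\theta_m\le R+1$ on $[0,R]$. So the $V_m$ are uniformly bounded on $[0,R]$, and therefore $\theta_m(v)\to v$ uniformly there. Both bounds now converge to $\sigma W(v)$ uniformly on $[0,R]$. ∎

**Lemma 4.** *Let $A_n(T)=\int_0^T\Phi(ne^{-S_t})\,dt$. Then $\mathbb E\|K_n-A_n\|^2\le4\,\mathbb EA_n(\infty)<\infty$.*

*Proof.* Finiteness follows from $\Phi(y)\le y$. Given $S$, the gaps are hit independently. A jump of size $x$ from level $s$ is hit with probability
$$p(s,x)=1-\exp\{-ne^{-s}(1-e^{-x})\}.$$
So the law of $(S,K_n)$ is unchanged if we give each jump $(t,x)$ an independent uniform mark $z\in[0,1]$, and count the jump when $z\le p(S_{t-},x)$.

The triples $(t,x,z)$ form a Poisson random measure of intensity $dt\,\nu(dx)\,dz$, and $\int p(s,x)\,\nu(dx)=\Phi(ne^{-s})$. Thus $K_n-A_n$ is the compensated integral of the predictable indicator $\mathbf 1\{z\le p(S_{t-},x)\}$. Its terminal second moment is $\mathbb EA_n(\infty)$, and Doob's inequality applies. ∎

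## 3. One approximation for all regimes

Let $\mu_n$ be the probability measure on $(0,\infty)$ with tail $g_n$ and density $h_n$. For $s\ge0$,
$$\Phi(ne^{-s})=\Phi(n)\int\mathbf 1\{s<mv\}\,\mu_n(dv).$$
Put $s=S_t$, then $s=t$, and integrate over $0\le t\le T$. Subtracting gives
$$A_n(T)-\int_0^T\Phi(ne^{-t})\,dt=\Phi(n)\int\big[\tau(mv)\wedge T-(mv)\wedge T\big]\,\mu_n(dv). \tag{2}$$

Write $\varepsilon=m^{-1/2}$. For $w\in L^1(\mu_n)$, define
$$H_n[w](u)=\int\frac{(v+\varepsilon w(v))\wedge u-v\wedge u}{\varepsilon}\,\mu_n(dv).$$
Then (2) becomes
$$\frac{A_n(mu)-\int_0^{mu}\Phi(ne^{-t})\,dt}{\Phi(n)\sqrt m}=H_n[V_m](u). \tag{3}$$
Because $x\mapsto x\wedge u$ is 1-Lipschitz,
$$\|H_n[w]-H_n[\tilde w]\|\le\int|w-\tilde w|\,d\mu_n. \tag{4}$$

**Proposition 5.** *Suppose that $m\to\infty$ and that, for some constant $M$,*
$$\int v\,\mu_n(dv)=\frac{\Psi(n)}{m\Phi(n)}\le M. \tag{5}$$

(i) *Then $X_n\approx H_n[\sigma W]$.*

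(ii) *Suppose also that $q_n:=\sup_u\mu_n[u,u+\varepsilon]\to0$. Let $\tilde h_n\ge0$ satisfy $\int_0^\infty|h_n-\tilde h_n|\,dv\to0$ and $\int_0^\infty v\tilde h_n(v)\,dv=O(1)$. Then*
$$X_n\approx\Big(\sigma\int_0^uW(v)\tilde h_n(v)\,dv\Big)_{u\ge0}.$$

*Proof.* (i) By (2), Lemma 3(i) and (5), we have $\mathbb EA_n(\infty)=O(m\Phi(n))$. The centrings in $X_n$ and in (3) differ by at most $\int_{\log n}^\infty ne^{-t}\,dt=1$. Lemma 4 therefore gives
$$\mathbb E\|X_n-H_n[V_m]\|=O(\Phi(n)^{-1/2})\to0 .$$
Now use the copies from Lemma 3(ii). By (4), for $R\ge1$,
$$\|H_n[V_m]-H_n[\sigma W]\|\le\sup_{v\le R}|V_m(v)-\sigma W(v)|+\int_R^\infty(|V_m|+\sigma|W|)\,d\mu_n .$$
The first term tends to zero almost surely. By Lemma 3(i), the second has mean at most $C\int_R^\infty\sqrt v\,\mu_n(dv)\le CM/\sqrt R$, where $C$ depends only on $\sigma$. Let $n\to\infty$ and then $R\to\infty$.

(ii) The integrand defining $H_n[w](u)$ lies between $0$ and $w(v)$. It equals $w(v)\mathbf 1\{v\le u\}$ unless $|v-u|\le\varepsilon|w(v)|$. So, for any $R>0$, it differs from $w(v)\mathbf 1\{v\le u\}$ by at most
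$$|w(v)|\,\mathbf 1\{|v-u|\le\varepsilon|w(v)|\}\le R\,\mathbf 1\{|v-u|\le\varepsilon R\}+w(v)^2/R .$$
Consequently
$$\mathbb E\Big\|H_n[\sigma W]-\sigma\int_0^{\,\cdot}Wh_n\,dv\Big\|\le R(2R+1)q_n+\sigma^2M/R .$$
Again let $n\to\infty$ and then $R\to\infty$. Finally, by the Cauchy–Schwarz inequality,
$$\mathbb E\int_0^\infty|W|\,|h_n-\tilde h_n|\,dv\le\Big(\int_0^\infty v(h_n+\tilde h_n)\,dv\Big)^{1/2}\Big(\int_0^\infty|h_n-\tilde h_n|\,dv\Big)^{1/2}\to0 .\qquad∎$$

## 4. Proof of Theorem 1

It remains to find the shape of the deterministic measure $\mu_n$. Its hazard rate is $r_n(v)=m/L(ne^{-mv})$; that is,
$$g_n(v)=\exp\Big(-\int_0^vr_n\Big),\qquad h_n=r_ng_n. \tag{6}$$
When $m=\log n$, we have
$$g_n(1)=\frac{\Phi(1)}{\Phi(n)}\to0,\qquad\int_1^\infty g_n(v)\,dv\le\frac1{m\Phi(n)}\to0. \tag{7}$$
The mean of $\mu_n$ is $\int_0^\infty g_n$, so (5) holds in cases (a) and (c).

**(a)** Fix $\delta\in(0,1)$. For large $n$, we have $C^{-1}\le(1-v)r_n(v)\le C$ on $[0,1-\delta]$, with $C$ independent of $\delta$. By (6), $h_n\le C/\delta$ on this interval, and $g_n(1-\delta)\le\delta^{1/C}$. Hence
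$$q_n\le C\varepsilon/\delta+\delta^{1/C}.$$
As $\delta$ is arbitrary, $q_n\to0$. By (7), Proposition 5(ii) applies with $\tilde h_n=h_n\mathbf 1_{[0,1]}$.

If $L(y)\sim\gamma\log y$, then $r_n(v)\to1/(\gamma(1-v))$ locally uniformly on $[0,1)$. By (6), $h_n$ converges pointwise there to the probability density $h(v)=\gamma^{-1}(1-v)^{1/\gamma-1}\mathbf 1_{[0,1)}(v)$. Scheffé's argument gives $\int_0^\infty|h_n-h|=2\int_0^1(h-h_n)_+\to0$, so we may take $\tilde h_n=h$.

**(b)** Concavity and slow variation give $1/L(y)\le2(1-\Phi(y/2)/\Phi(y))\to0$, so $m\to\infty$. Since $\Psi'(y)=\Phi(y)/y$,
$$\frac{(\Phi L)'(y)}{\Psi'(y)}=1+yL'(y)\to1 .$$
As $\Psi(y)\to\infty$, l'Hôpital's rule gives $\Phi L\sim\Psi$, and (5) follows.

Put $\ell(x)=L(e^x)$. Then $\ell'(x)\to0$, so $m=\ell(\log n)=o(\log n)$. By the mean value theorem, $\ell(\log n-mv)=m+o(m)$ uniformly for bounded $v$. Thus $r_n\to1$ locally uniformly. By (6) and Scheffé's lemma, $\int_0^\infty|h_n(v)-e^{-v}|\,dv\to0$, which also gives $q_n\to0$. Apply Proposition 5(ii) with $\tilde h_n(v)=e^{-v}$.

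**(c)** Now $r_n\to0$ locally uniformly on $(-\infty,1)$, so $g_n(v)\to1$ for every $v<1$. Together with (7), this gives
$$\int|v-1|\,\mu_n(dv)=\int_0^1(1-g_n)\,dv+\int_1^\infty g_n\,dv\to0 .$$
Take $U=W(1)$, and regard $c=\sigma U$ as a constant function. By (4),
$$\mathbb E\|H_n[\sigma W]-H_n[c]\|\le\sigma\int|v-1|^{1/2}\,\mu_n(dv)\to0 .$$
Hence $X_n\approx H_n[c]$ by Proposition 5(i).

In $H_n[c]$, use $(v+\varepsilon c)\wedge u=\varepsilon c+v\wedge(u-\varepsilon c)$. In $Y_n$, substitute $x=m(1-s)$. With oriented integrals, we obtain
$$H_n[c](u)=c-\frac1\varepsilon\int_{u-\varepsilon c}^u\big(g_n(s)\wedge1\big)\,ds,\qquad Y_n(u)=c-\frac1\varepsilon\int_{u-\varepsilon c}^ug_n(s)\mathbf 1\{s<1\}\,ds .$$
For $s\ge-1$, the two integrands differ by at most $\eta_n=\max\{g_n(-1)-1,\ g_n(1)\}$, which tends to zero. So $\|H_n[c]-Y_n\|\le|c|\eta_n$ on the event $\{\varepsilon c\le1\}$, whose probability tends to one. This completes the proof of Theorem 1. ∎

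## 5. Proof of Theorem 2

This proof uses Lemma 3(i), Lemma 4 and identity (2), but no functional limit theorem. We also use Lorden's inequality [8]: for a random walk with i.i.d. nonnegative steps $\xi$ of positive mean, the mean overshoot over any level $x\ge0$ is at most $\mathbb E\xi^2/\mathbb E\xi$. The overshoot of $S$ is at most that of the walk $(S_k)_{k\in\mathbb N}$, so
$$\mathbb E(S_{\tau(x)}-x)\le1+\sigma^2. \tag{8}$$

Take $m=1$, and write $g=g_n$ and $\mu=\mu_n$. Put
$$b^2=\int_0^\infty g(t)^2\,dt=\Psi_2(n)/\Phi(n)^2 .$$
Slow variation gives $g(t)\to1$ for each $t$, so $b\to\infty$.

Insert $\tau(x)-x=B_{\tau(x)}+(S_{\tau(x)}-x)$ into (2) with $T=\infty$. We have $\mu\{x:\tau(x)\ge t\}=g(S_{t-})$. The variation of $B$ on $[0,\tau(x)]$ is $\tau(x)+S_{\tau(x)}$, which is integrable with respect to $\mathbb P\otimes\mu$. Fubini's theorem and (8) therefore give
$$\frac{A_n(\infty)-\Psi(n)}{\Phi(n)}=\int_0^\infty g(S_{t-})\,dB_t+R_n,\qquad\mathbb E|R_n|\le1+\sigma^2. \tag{9}$$
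The integral is a martingale integral and has mean zero. Thus $\mathbb EA_n(\infty)=\Psi(n)+O(\Phi(n))$. This is $o(\Psi_2(n))$, because $\Phi(n)\to\infty$ and $b\to\infty$. By Lemma 4, it suffices to prove the theorem with $A_n(\infty)$ in place of $K_n(\infty)$.

We next make the integrand in (9) deterministic. Let $\rho$ be the probability measure on $(0,\infty)$ with tail $g^2$; its mean is $b^2$. Then
$$(g(S_t)-g(t))^2\le|g(S_t)^2-g(t)^2|\le\int\big|\mathbf 1\{t<\tau(x)\}-\mathbf 1\{t<x\}\big|\,\rho(dx).$$
Integrate over $t$, and apply the isometry, Lemma 3(i) and Jensen's inequality:
$$\mathbb E\Big(\int_0^\infty\big(g(S_{t-})-g(t)\big)\,dB_t\Big)^2\le\sigma^2\int\mathbb E|\tau(x)-x|\,\rho(dx)\le\sigma^2(2\sigma b+4\sigma^2)=o(b^2).$$

It remains to show that $b^{-1}\int_0^\infty g(t)\,dB_t$ converges in law to $N(0,\sigma^2)$. Write $\mathbb Ee^{izB_t}=e^{t\psi(z)}$, so that $\psi(z)\sim-\sigma^2z^2/2$ as $z\to0$. Since $0\le g/b\le1/b\to0$ and $\int_0^\infty(g/b)^2\,dt=1$,
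$$\mathbb E\exp\Big(\frac{iz}b\int_0^\infty g(t)\,dB_t\Big)=\exp\int_0^\infty\psi\big(zg(t)/b\big)\,dt\ \longrightarrow\ e^{-\sigma^2z^2/2}.\qquad∎$$

**Remark.** Theorem 2 also holds for the number of gaps hit by exactly $n$ independent standard exponential points, which is the version studied in [3]. Take all samples as initial segments of one exponential sequence. With probability tending to one, this number then lies between $K_{n/2}(\infty)$ and $K_{2n}(\infty)$. Both bounds satisfy Theorem 2 with the centring and scaling belonging to $n$, because
$$\Psi(2n)-\Psi(n/2)=O(\Phi(n))=o\big(\sqrt{\Psi_2(n)}\big),\qquad\Psi_2(2n)-\Psi_2(n/2)=O(\Phi(n)^2)=o(\Psi_2(n)).$$

## References

1. A. D. Barbour and A. V. Gnedin, Regenerative compositions in the case of slow variation, *Stochastic Process. Appl.* 116 (2006), 1012–1047. Numbering refers to arXiv:math/0505171.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
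3. A. Gnedin and A. Iksanov, Regenerative compositions in the case of slow variation: a renewal theory approach, *Electron. J. Probab.* 17 (2012), no. 77, 1–19.
4. A. Gnedin, J. Pitman and M. Yor, Asymptotic laws for regenerative compositions: gamma subordinators and the like, *Probab. Theory Related Fields* 135 (2006), 576–602.
5. N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989.
6. A. Iksanov and W. Jedidi, A law of the iterated logarithm for the number of blocks in regenerative compositions generated by gamma-like subordinators, arXiv:2406.08370 (2024).
7. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
8. G. Lorden, On excess over the boundary, *Ann. Math. Statist.* 41 (1970), 520–527.
9. W. Vervaat, Functional central limit theorems for processes with positive drift and their inverses, *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 23 (1972), 245–253.
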